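# The sharp asymptotic gap between the chromatic and cochromatic numbers of a random graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for $G\sim G_{n,1/2}$, with high probability,
$$\chi(G)-\zeta(G)=(1+o(1))\frac{n}{4(\log_2 n)^3},$$
as $n\to\infty$ through all integers. This proves Heckel's conjecture that the difference is $\Theta(n/\log^3n)$, and identifies the constant. We also determine each of $\chi(G)$ and $\zeta(G)$, for all $n$, up to $O(n(\log\log n)^2/\log^4n)$. We do the same for partitions with any prescribed proportion of cliques, and we find the gap for edge probabilities $1/2+\tau/(\log_2n)^2$.

## 1. Introduction

The cochromatic number $\zeta(G)$ is the least number of parts in a partition of $V(G)$ into cliques and independent sets, so $\zeta(G)\le\chi(G)$. Erdős and Gimbel [1] asked whether $\chi(G)-\zeta(G)\to\infty$ with high probability (whp) for $G\sim G_{n,1/2}$. Logarithms are natural unless a base is shown.

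### Previous results

- Heckel [4] and, independently, Steiner [10] showed that the difference is not whp bounded by $n^{1/2-o(1)}$. Heckel conjectured in [4] that it is whp $\Theta(n/\log^3n)$.
- Heckel [5] proved that the difference is whp at least $n^{1-\epsilon}$ for roughly 95% of all $n$.
- Petkov [9] answered the question for all $n$, proving that whp $\chi(G)-\zeta(G)\ge0.063\,n/\log^3n$. His refined bound has a coefficient that oscillates with $n$ and is always below $(\log2)^3/4=0.08325\ldots$. This is the best previous result that I know of.

For the chromatic number itself, Heckel [3] obtained an error $o(n/\log^2n)$ for all $n$. Heckel and Panagiotou [6] obtained much sharper results for colourings with bounded class sizes. These locate $\chi(G)$ very precisely for most $n$, but not for all $n$. Together with a first moment estimate for $\zeta$, they can also be used to bound the gap by $O(n/\log^3n)$, with a loss in the constant.

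### New results

**Theorem 1.** *For $G\sim G_{n,1/2}$, whp*
$$\chi(G)-\zeta(G)=\left(\frac{(\log2)^3}{4}+O\Big(\frac{(\log\log n)^2}{\log n}\Big)\right)\frac n{\log^3n}.$$
*Moreover, whp the proportion of cliques in every optimal cocolouring is $\frac12+O(\log\log n/\sqrt{\log n})$.*

This follows from a more precise theorem. For $\beta\in[0,1]$, let $\zeta_\beta(G)$ be the least $k$ such that $V(G)$ can be partitioned into $\lfloor\beta k\rfloor$ cliques and $k-\lfloor\beta k\rfloor$ independent sets, with empty parts allowed. Then
$$\chi=\zeta_0,\qquad \zeta=\min_\beta\zeta_\beta .$$

Throughout, put
$$L=\log n,\qquad c=\log2,\qquad M=2/c=2.885\ldots,\qquad h(t)=-t\log t-(1-t)\log(1-t).$$
For real $u>0$ define
$$f(u)=uL-\log\Gamma(u+1)-\frac c2u(u-1),\qquad g(u)=f(u)-\log(n/u)-u+1 .$$
Let $u_0$ be the largest zero of $g$, let $a$ be the largest integer with $f(a)\ge L$, and put $\delta_n=f(a)/L-1$. For large $n$ we have $\delta_n\in[0,1)$.

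Next, for $t\in[0,1]$ let
$$\psi(t)=M\,\frac{t+(1-t)\log(1-t)}{t}=M\sum_{m\ge2}\frac{t^{m-1}}{m(m-1)} .$$
Thus $\psi(0)=0$, $\psi(1)=M$ and $\psi'\ge1/c>1$. For $\delta\in[0,1]$ put $q=q(\delta)=\psi^{-1}(\delta)$, so that
$$q\le c\delta<0.7. \tag{1}$$
Write $x_i=\delta+i$. For a probability distribution $p$ on $\mathbb Z$ with finite variance and entropy $H(p)$, set
$$J(p)=H(p)-\frac c2\sum_ip_i(x_i-M)^2 .$$
Finally, let
$$\Phi(\delta)=\max\Big\{J(p):\ p_i=0\text{ for }i<0,\quad \sum_ip_ix_i=M,\quad p_0\le q(\delta)\Big\}. \tag{2}$$
Lemma 6 describes the maximiser and shows that $\Phi$ is bounded.

**Theorem 2.** *For $G\sim G_{n,1/2}$, whp, simultaneously for all $\beta\in[0,1]$,*
$$\zeta_\beta(G)=\frac n{u_0}-\frac{(\log2)^2}{4}\big(\Phi(\delta_n)+h(\beta)\big)\frac n{\log^3n}+O\Big(\frac{n(\log\log n)^2}{\log^4n}\Big).$$
*The implied constant is absolute.*

The proof also shows how the gap responds to a small change in the edge probability.

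**Theorem 3.** *Fix $\tau\in\mathbb R$, and let $G$ be the binomial random graph with edge probability $\frac12+\tau/(\log_2n)^2$. Then whp*
$$\chi(G)-\zeta(G)=\big(\log_2(1+e^{8\tau})+o(1)\big)\frac n{4(\log_2n)^3}.$$

### Method and credit

For some $n$, the expected number of colourings is dominated by colourings that use more disjoint independent $a$-sets than $G$ contains. The constraint $p_0\le q(\delta)$ in (2) accounts for this. We show that it is the only correction needed, and that it is the same for $\chi$ and $\zeta$, so it cancels in the difference. The matching existence result comes from a short second moment inequality, Lemma 5, which holds for every choice of part sizes at most $a$.

Several ideas come from earlier work.

- The gain from declaring each part a clique or an independent set is due to Heckel [4, 5].
- Amplifying a small probability by concentration goes back to Frieze [2], and is used in [5, 9].
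- Optimal distributions of part sizes were studied in [6, 7]. The obstruction from partial colourings, and the ratio appearing in Lemma 5, come from [6].
- The fact that large intersections of two partitions form a matching is also used in [9].

Apart from textbook facts, the only result we use is McDiarmid's inequality [8]. If $Y$ is a function of $n$ independent variables, and changing one variable changes $Y$ by at most $1$, then each of $\mathbb P(Y\ge\mathbb EY+t)$ and $\mathbb P(Y\le\mathbb EY-t)$ is at most $e^{-2t^2/n}$.

## 2. Preliminaries

We assume that $n$ is large, and write
$$\delta=\delta_n,\qquad \varepsilon=\frac{\log L}{L},\qquad \omega=\frac{(\log L)^2}{L}.$$
All estimates are uniform in $\delta$ and $\beta$. The falling factorial is denoted by $(n)_s$.

### Estimates for $f$ and $g$

Stirling's formula gives $f(u)=u\big(L-\log u-cu/2+O(1)\big)$ for $u\ge1$. Hence
$$a=M(L-\log L)+O(1).$$
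Also $f'(u)=L-\log u-cu+O(1)$ for $u\geq 1$, so
$$f'(u)=-L+\log L+O(1+|u-a|)\qquad(|u-a|\le\log L).$$
Thus $f$ is decreasing in this range and $f(a)-f(a+1)<L$, which gives $0\le\delta<1$. Moreover,
$$f(a-i)=L(1+x_i)+O(|i|\log L)\qquad(|i|\le\log L), \tag{3}$$
also for real $i$. Since $(\log\Gamma)''(u+1)=\sum_{m\ge1}(u+m)^{-2}$,
$$f''\le-c\ \text{ on }(0,\infty),\qquad f''=-c+O(1/L)\ \text{ on }[a/2,\infty). \tag{4}$$

For bounded real $i$ we have $g(a-i)=L(x_i-M)+O(\log L)$ and $g'(a-i)=-L(1+O(\varepsilon))$. As $g$ is concave, its largest zero satisfies $a-u_0=M-\delta+O(\varepsilon)$.

Define
$$K(y)=\frac n{u_0}-\frac{yn}{M^2L^3}.$$
Suppose that $y=O(1)$ and $k=K(y)+O(1)$. Since $u_0=ML(1+O(\varepsilon))$, we get $n/k=u_0+(y+O(\varepsilon))/L$. Therefore
$$g(n/k)=-y+O(\varepsilon),\qquad a-\frac nk=M-\delta+O(\varepsilon),\qquad \frac n{kL}=M+O(\varepsilon). \tag{5}$$
In this notation, Theorem 2 says that $\zeta_\beta=K\big(\Phi(\delta)+h(\beta)+O(\omega)\big)$.

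### Profiles

A *marked set* is a nonempty vertex set with a mark, either "clique" or "independent". It is *realised* in $G$ if it induces the graph specified by its mark. Its *type* $t$ consists of its size $u_t$ and its mark, and its *deficit* is $a-u_t$. We only consider sizes at most $a+2$, so there are $O(L)$ types.

A *profile* is a vector $\boldsymbol\ell=(\ell_t)$ of nonnegative integers with $s(\boldsymbol\ell):=\sum_tu_t\ell_t\le n$. Put $|\boldsymbol\ell|=\sum_t\ell_t$. The profile is *complete* if $s(\boldsymbol\ell)=n$. It *occurs* in $G$ if there is a family of disjoint realised marked sets with exactly $\ell_t$ of type $t$ for each $t$.

With $s=s(\boldsymbol\ell)$, the expected number of such families is
$$E(\boldsymbol\ell)=\frac{(n)_s}{n^s}\prod_t\frac{e^{\ell_tf(u_t)}}{\ell_t!}. \tag{6}$$
By Stirling's formula,
$$\log\frac{(n)_s}{n^s}=-\frac sM\,\psi(s/n)+O(L). \tag{7}$$

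**Lemma 4.** *Let $y=O(1)$, and let $\mathbf k$ be a complete profile with $k=K(y)+O(1)$ parts, of which $\lfloor\beta k\rfloor$ are marked as cliques. Let $p_i$ be the proportion of parts with deficit $i$. Then $\sum_ip_ix_i=M+O(\varepsilon)$, and*
$$\frac1k\log E(\mathbf k)\le J(p)+h(\beta)-y+O(\varepsilon). \tag{8}$$
*Suppose also that $p$ is supported on $[0,\log L]$ and has variance $O(1)$, and that for each $i$ the number of cliques of deficit $i$ is $\beta kp_i+O(1)$. Then (8) holds with equality.*

*Proof.* The mean part size is $n/k$, so the first assertion follows from (5). Applying Stirling's formula to (6) gives
$$\frac1k\log E(\mathbf k)=g(n/k)+H\big((k_t/k)_t\big)+\sum_ip_i\big(f(a-i)-f(n/k)\big)+O(L^2/k).$$
The first term is $-y+O(\varepsilon)$. By subadditivity of entropy, the second is at most $H(p)+h(\beta)+o(\varepsilon)$. By (4) and Taylor expansion about $n/k$, the third is at most
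$$-\frac c2\operatorname{Var}(p)=-\frac c2\sum_ip_i(x_i-M)^2+O(\varepsilon^2).$$
Under the additional assumptions, the last two bounds are equalities up to $O(L^2/k)$ and $O(1/L)$ respectively. ∎

## 3. A second moment inequality

**Lemma 5.** *For large $n$, every complete profile $\mathbf k$ with all sizes at most $a$ satisfies*
$$\mathbb P(\mathbf k\text{ occurs in }G)\ \ge\ e^{-n^{0.95}}\min_{\mathbf 0\le\boldsymbol\ell\le\mathbf k}\ \frac{E(\boldsymbol\ell)}{\prod_t\binom{k_t}{\ell_t}^2}.$$

*Proof.* Put $k=|\mathbf k|$. In this proof, $i,j\in[k]$ index parts. Fix a type $t(i)$ for each $i\in[k]$, using each type $t$ exactly $k_t$ times, and write $u_i$ for the corresponding size. Let $Z$ count the ordered partitions $(V_1,\dots,V_k)$ in which each $V_i$ is a realised set of type $t(i)$. Since $\mathbb P(Z>0)\ge(\mathbb EZ)^2/\mathbb EZ^2$, it suffices to bound $\mathbb EZ^2/(\mathbb EZ)^2$.

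Fix a partition $(V_i)$ with these sizes, choose a second such partition $(V_j')$ uniformly at random, and let $r_{ij}=|V_i\cap V_j'|$. Call the table $(r_{ij})$ *compatible* if $i$ and $j$ have the same mark whenever $r_{ij}\ge2$. Counting the vertex pairs constrained by both partitions gives
$$\frac{\mathbb EZ^2}{(\mathbb EZ)^2}=\mathbb E\Big[\mathbf 1_{\text{compatible}}\prod_{i,j}2^{\binom{r_{ij}}2}\Big]. \tag{9}$$

Call a cell $(i,j)$ *large* if $r_{ij}>0.7a$, and *small* if $2\le r_{ij}\le0.7a$. No two large cells share a row or a column. We bound (9) by summing over the possible positions and values of the large and small cells. Let $s_1$ and $s_2$ be the sums of the large and the small values, so that $s_1+s_2\le n$.

Generate $(V_j')$ by a uniform bijection from the vertices to $n$ slots, of which $u_j$ are labelled $j$. For each prescribed cell, choose $r_{ij}$ vertices of $V_i$ and distinct slots labelled $j$ for them. A union bound shows that the prescribed values appear with probability at most
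$$\frac1{(n)_{s_1+s_2}}\prod_{(i,j)\text{ large or small}}\binom{u_i}{r_{ij}}\binom{u_j}{r_{ij}}r_{ij}!\,.$$
Put $N=n^{0.9}$. Since $e^N\ge N^{s_2}/s_2!$, we have
$$(n)_{s_1+s_2}\ge(n)_{s_1}\,s_2!\ge(n)_{s_1}N^{s_2}e^{-N}.$$
This separates the large cells from the small ones. Writing $Q(s)=n^s/(n)_s$, the contribution of the prescribed values to (9) is at most
$$e^N\cdot\prod_{\text{small}}\frac{a^{2r_{ij}}2^{\binom{r_{ij}}2}}{N^{r_{ij}}}\cdot Q(s_1)\prod_{\text{large}}\binom{u_i}{r_{ij}}\binom{u_j}{r_{ij}}e^{-f(r_{ij})}. \tag{10}$$

*Small cells.* We drop all restrictions on their positions. As $a\le2\log_2n$, for $r\le0.7a$ we have $2^{\binom r2}\le n^{0.7(r-1)}$. There are at most $n^2$ cells. So the sum of the first product in (10), over all choices of small cells and their values, is at most
$$\exp\Big(n^{1.3}\sum_{r\ge2}(a^2n^{-0.2})^r\Big)=\exp\big(n^{0.9+o(1)}\big).$$

*Large cells.* Fix the set $I$ of their rows and the set $I'$ of their columns. These have profiles $\boldsymbol\ell,\boldsymbol\ell'\le\mathbf k$, and the large cells define a mark-preserving bijection $I\to I'$. As $Q$ is nondecreasing and $s_1\le\min\{s(\boldsymbol\ell),s(\boldsymbol\ell')\}$,
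$$Q(s_1)\le\sqrt{Q(s(\boldsymbol\ell))\,Q(s(\boldsymbol\ell'))}. \tag{11}$$
For $0.7a<r<a$ we have $2^r\ge n^{1.4-o(1)}$, so
$$e^{f(r+1)-f(r)}=\frac n{(r+1)2^r}\le n^{-0.3}. \tag{12}$$
Using $\binom ur\le a^{u-r}$, we deduce that for $0.7a<r\le\min\{u_i,u_j\}$,
$$\binom{u_i}r\binom{u_j}re^{-f(r)}\le e^{-(f(u_i)+f(u_j))/2}\,(an^{-0.15})^{u_i+u_j-2r}.$$
The last exponent is zero only when $u_i=u_j=r$. So if $i$ and $j$ have the same mark, the sum over $r$ is at most
$$e^{-(f(u_i)+f(u_j))/2}\big(\mathbf 1_{t(i)=t(j)}+\eta\big),\qquad\text{where }\eta=n^{-0.1}. \tag{13}$$

We now sum over all bijections $\pi:I\to I'$. First choose the type of $\pi(i)$ for every $i\in I$, from at most $2a$ types. At most $\prod_t\ell_t'!$ bijections agree with these choices. Hence
$$\sum_\pi\prod_{i\in I}\big(\mathbf 1_{t(i)=t(\pi(i))}+\eta\big)\le(1+2a\eta)^n\prod_t\ell'_t!\,.$$
By symmetry, the same bound holds with $\boldsymbol\ell$ in place of $\boldsymbol\ell'$. So the sum is at most
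$$e^{2a\eta n}\Big(\prod_t\ell_t!\,\ell_t'!\Big)^{1/2}. \tag{14}$$

By (6), $1/E(\boldsymbol\ell)=Q(s(\boldsymbol\ell))\prod_t\ell_t!\,e^{-\ell_tf(u_t)}$. Combining (10), (11), (13), (14) and the bound for small cells, the total contribution of the pair $(I,I')$ to (9) is at most
$$\exp\big(n^{0.9+o(1)}\big)\big(E(\boldsymbol\ell)E(\boldsymbol\ell')\big)^{-1/2}.$$
Exactly $\prod_t\binom{k_t}{\ell_t}$ sets $I$ have profile $\boldsymbol\ell$. Therefore
$$\frac{\mathbb EZ^2}{(\mathbb EZ)^2}\le\exp\big(n^{0.9+o(1)}\big)\bigg(\sum_{\boldsymbol\ell\le\mathbf k}E(\boldsymbol\ell)^{-1/2}\prod_t\binom{k_t}{\ell_t}\bigg)^2.$$
The sum has at most $(n+1)^{2a}=e^{O(L^2)}$ terms, and the lemma follows. ∎

## 4. The variational problem

By Jensen's inequality, every distribution $p$ of finite variance satisfies
$$J(p)\le\log\sum_{i\in\mathbb Z}2^{-(x_i-M)^2/2}=O(1). \tag{15}$$

**Lemma 6.** *For every $\delta\in[0,1]$, the maximum in (2) is attained by a distribution of the form*
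$$p_0^*=\frac\theta S\,2^{-(x_0-z)^2/2},\qquad p_i^*=\frac1S\,2^{-(x_i-z)^2/2}\quad(i\ge1),$$
*where $z\in\mathbb R$, $\theta\in[0,1]$, $S$ is a normalising constant, and either $\theta=1$ or $p_0^*=q$. Uniformly in $\delta$,*
$$p_i^*=O(2^{-i^2/4}),\qquad \sum_ip_i^*2^{x_i-M}\le1.96,\qquad p_0^*\le\frac16,\qquad \Phi(\delta)=O(1).$$

*Proof.* *Construction.* For fixed $\theta$, the mean of $x_i$ under the displayed distribution is strictly increasing in $z$. It tends to a limit at most $2$ as $z\to-\infty$, and to infinity as $z\to\infty$. It is also jointly continuous in $z$ and $\theta$. So there is a unique $z=z(\theta)$ giving mean $M$, and it depends continuously on $\theta$.

If $\theta=1$ gives $p_0^*\le q$, take $\theta=1$. Otherwise, since $\theta=0$ gives $p_0^*=0$, we can choose $\theta$ so that $p_0^*=q$.

*Optimality.* For $p$ admissible in (2), the inequality $H(p)\le-\sum_ip_i\log p_i^*$ gives
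$$J(p)\le\log S+\frac c2(M-z)^2+p_0\log(1/\theta),$$
with equality for $p=p^*$. (If $\theta=0$, then $p_0=q=0$ and the last term is omitted.) Either $\theta=1$ or $p_0\le q=p_0^*$, so $J(p)\le J(p^*)$.

*A bound on $z$.* By Poisson summation,
$$T(z):=\sum_{i\in\mathbb Z}e^{-c(x_i-z)^2/2}=\sqrt{\frac{2\pi}c}\Big(1+2\sum_{m\ge1}e^{-2\pi^2m^2/c}\cos\big(2\pi m(z-\delta)\big)\Big).$$
The mean of $x_i$ under the weights $2^{-(x_i-z)^2/2}$, $i\in\mathbb Z$, is $z+T'(z)/(cT(z))$. This is within $10^{-6}$ of $z$, because $2\pi^2/c>28$.

We obtain $p^*$ by multiplying these weights by the nondecreasing sequence $\dots,0,0,\theta,1,1,\dots$ and normalising. This cannot decrease the mean. Hence $z\le M+10^{-6}$.

*The upper tail.* For $i\ge2$,
$$p_i^*/p_{i-1}^*=2^{z+1/2-x_i}\le2^{4-i}.$$
This gives $p_i^*=O(2^{-i^2/4})$. It follows that $J(p^*)$ is bounded below, and so $\Phi(\delta)=O(1)$ by (15). The same identity, together with $x_0,x_1\le2$ and $2^M=e^2$, gives
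$$\sum_ip_i^*2^{x_i-M}\le2^{2-M}+2^{z+1/2-M}\sum_{i\ge2}p_{i-1}^*\le\frac4{e^2}+1.415<1.96.$$

*The mass at zero.* Put $\rho=p_2^*/p_1^*$. Then $p_1^*\ge2\rho p_0^*$, and $p_{1+j}^*=p_1^*\rho^j2^{-\binom j2}$ for $j\ge0$.

If $\rho\ge1$, then $p_1^*,p_2^*\ge2p_0^*$ and $p_3^*\ge p_0^*$, so $p_0^*\le1/6$.

If $\rho<1$, then
$$\sum_{i\ge1}(i-2)p_i^*\le p_1^*\Big(-1+\frac12+\frac28+\frac3{64}+\cdots\Big)<0.$$
Hence $1.88<M-\delta=\sum_iip_i^*\le2(1-p_0^*)$, and so $p_0^*<0.06$. ∎

**Lemma 7.** *Fix $C_0>0$. Let $p$ be a finitely supported distribution on $\{i\ge-2\}$ with*
$$p_{-2}+p_{-1}\le C_0\varepsilon,\qquad p_0\le q+C_0\varepsilon,\qquad\Big|\sum_ip_ix_i-M\Big|\le C_0\varepsilon .$$
*Then $J(p)\le\Phi(\delta)+O(\omega)$, with an implied constant depending only on $C_0$.*

*Proof.* The standard bounds for the entropy of a mixture give
$$0\le J\big((1-\gamma)p'+\gamma p''\big)-(1-\gamma)J(p')-\gamma J(p'')\le h(\gamma). \tag{16}$$
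Remove from $p$ all the mass at $-2$ and $-1$, and mass $\min\{p_0,7C_0\varepsilon\}$ at $0$. This writes $p=(1-\gamma)p'+\gamma p''$, where $\gamma\le8C_0\varepsilon$ and $p''$ is supported on $\{-2,-1,0\}$. By (1),
$$(1-\gamma)p_0'\le\max\{0,\,q-6C_0\varepsilon\}\le(1-\gamma)q,$$
so $p_0'\le q$. The mean of $x_i$ under $p'$ is $M+O(\varepsilon)$.

Since $x_1\le2<M<4\le x_4$, we can restore the mean to $M$ by mixing $p'$ with a point mass at $i=1$ or $i=4$, with weight $O(\varepsilon)$. The resulting distribution is admissible in (2). So (15) and the left inequality in (16) give $J(p')\le\Phi(\delta)+O(\varepsilon)$. The right inequality in (16) now gives
$$J(p)\le\Phi(\delta)+O(\varepsilon)+h(\gamma)=\Phi(\delta)+O(\omega).\qquad∎$$

## 5. The lower bound in Theorem 2

Whp $G$ has the following two properties.

**(a)** It has no clique or independent set of size $a+3$. Indeed, by (3), the expected number of these is at most $2e^{f(a+3)}\le n^{-1+o(1)}$.

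**(b)** Every profile $\boldsymbol\ell$ that occurs in $G$ satisfies $\log E(\boldsymbol\ell)\ge-L^3$. This follows from Markov's inequality, since there are only $e^{O(L^2)}$ profiles.

Assume (a) and (b), and let $\beta\in[0,1]$. Put
$$y=\Phi(\delta)+h(\beta)+C\omega,\qquad k=\lfloor K(y)\rfloor,$$
where $C$ is a large constant. For large $n$ we have $C\omega\le1$, so the implied constants below do not depend on $C$.

Suppose that $\zeta_\beta(G)\le k$. Both $\lfloor\beta k\rfloor$ and $k-\lfloor\beta k\rfloor$ are nondecreasing in $k$. So $G$ has a partition into $\lfloor\beta k\rfloor$ cliques and $k-\lfloor\beta k\rfloor$ independent sets. Since $k\le n$, we can make all parts nonempty by moving single vertices into the empty parts. By (a), all deficits are at least $-2$. Let $\mathbf k$ be the profile of this partition, and let $p_i$ be the proportion of its parts with deficit $i$.

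Fix $i\in\{-2,-1,0\}$ with $p_i\ge\varepsilon$. Let $\boldsymbol\ell$ be the profile formed by the $kp_i$ parts of deficit $i$. It uses at most two types, so
$$\sum_t\log\ell_t!\ge\log\frac{(kp_i)!}{2^{kp_i}}\ge kp_iL(1-O(\varepsilon)).$$
Also $s(\boldsymbol\ell)\ge akp_i\ge np_i$ by (5). Hence (b), (3), (6) and (7) give
$$-L^3\le\log E(\boldsymbol\ell)\le kp_iL\big(x_i-\psi(p_i)+O(\varepsilon)\big).$$
Therefore $\psi(p_i)\le x_i+O(\varepsilon)$.

Now $x_{-2},x_{-1}<0$, $x_0=\psi(q)$ and $\psi'\ge1$. Including the trivial case $p_i<\varepsilon$, we conclude that
$$p_{-2}+p_{-1}=O(\varepsilon),\qquad p_0\le q+O(\varepsilon).$$
Lemmas 4 and 7 then give
$$\frac1k\log E(\mathbf k)\le\Phi(\delta)+h(\beta)-y+O(\omega)=-C\omega+O(\omega).$$
For a large enough absolute constant $C$, this contradicts (b). So whp, for all $\beta$,
$$\zeta_\beta(G)\ge K\big(\Phi(\delta)+h(\beta)+C\omega\big).$$

## 6. The upper bound in Theorem 2

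We use three large absolute constants $A,B,C$, chosen in that order, and then take $n$ large. Fix $\beta\in[0,1]$, and put
$$y=\Phi(\delta)+h(\beta)-C\omega,\qquad k=\lceil K(y)\rceil .$$
As before, the implied constants in (5) do not depend on $C$.

### 6.1. The profile

Let $p^*$ be as in Lemma 6. Put $D=\lfloor\log L\rfloor$ and $\gamma=B\varepsilon$, and write $w_+=\max\{w,0\}$. Start with

- $\lfloor(1-\gamma)k\,(p_0^*-A\varepsilon)_+\rfloor$ parts of deficit $0$, and
- $\lfloor(1-\gamma)k\,p_i^*\rfloor$ parts of deficit $i$, for each $1\le i\le D$.

A complete profile with $k$ parts must have total deficit $ak-n=k(M-\delta+O(\varepsilon))$. By Lemma 6, $\sum_{i>D}2^ip_i^*=o(\varepsilon)$. So it remains to add $k\varepsilon(B+O(A))$ parts, with total deficit $k\varepsilon\big(B(M-\delta)+O(1)\big)$.

Since $1.88<M-\delta<2.89$, the ratio of the remaining deficit to the remaining number of parts lies in $[1,3]$ when $B$ is large in terms of $A$. We can therefore complete the profile exactly, using parts of deficits $1$, $2$ and $3$.

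Let $p_i$ be the resulting proportion of parts of deficit $i$. For each $i$, mark $\lfloor\beta kp_i\rfloor$ or $\lceil\beta kp_i\rceil$ of these parts as cliques, so that there are $\lfloor\beta k\rfloor$ cliques in total. Mark the other parts as independent, and call this profile $\mathbf k$.

By construction, $\sum_i2^i|p_i-p_i^*|=O_{A,B}(\varepsilon)$. Thus Lemma 6 gives
$$p_0\le\min\Big\{\frac16,\ (q-A\varepsilon)_+\Big\},\qquad\sum_ip_i2^{x_i-M}\le1.97. \tag{17}$$
For $w,w'\in[0,1]$ with $d=|w-w'|\le1/2$, we have $|w\log w-w'\log w'|\le d\log(1/d)$. Applying this with $|p_i-p_i^*|=O_{A,B}(\varepsilon2^{-i})$ gives $J(p)=\Phi(\delta)+O_{A,B}(\omega)$. By the equality case of Lemma 4, if $C$ is large in terms of $A$ and $B$, then
$$\log E(\mathbf k)\ge0. \tag{18}$$

### 6.2. Its subprofiles

**Lemma 8.** *If $A$ is a sufficiently large absolute constant, then every $\boldsymbol\ell\le\mathbf k$ satisfies*
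$$\Lambda(\boldsymbol\ell):=\log E(\boldsymbol\ell)-2\sum_t\log\binom{k_t}{\ell_t}\ \ge\ -\frac n{L^9}.$$

*Proof.* The implied constants in this proof do not depend on $A$, $B$ or $C$. Put $\lambda=|\boldsymbol\ell|/k$. Since $\prod_t\binom{k_t}{\ell_t}\le\binom k{\lambda k}$,
$$\Lambda(\boldsymbol\ell)\ge\log E(\boldsymbol\ell)-2kh(\lambda).$$

**Case 1: $\lambda\le1/2$.** At most $kp_0$ parts of $\boldsymbol\ell$ have size $a$, and $f(a)=(1+\delta)L$. Every other part has $f(u_t)\ge f(a-1)=(2+\delta-O(\varepsilon))L$. Using $\log\ell_t!\le\ell_tL$, we get
$$\sum_t\big(\ell_tf(u_t)-\log\ell_t!\big)\ge kL\big(\delta\lambda+(\lambda-p_0)_+-O(\varepsilon\lambda)\big).$$
Also $s=s(\boldsymbol\ell)\le a\lambda k$, so $s/n\le\lambda(1+O(1/L))$. Since $\psi'$ is bounded on $[0,0.6]$,
$$\frac sM\,\psi(s/n)\le kL\lambda\big(\psi(\lambda)+O(\varepsilon)\big).$$
Put
$$W(\lambda)=\delta\lambda+(\lambda-p_0)_+-\lambda\psi(\lambda).$$
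Then (6) and (7) give
$$\Lambda(\boldsymbol\ell)\ge kL\big(W(\lambda)-O(\varepsilon\lambda)\big)-2kh(\lambda)-O(L). \tag{19}$$

We claim that $W(\lambda)\ge A\varepsilon\lambda$ on $[0,1/2]$. If $0<\lambda\le p_0$, then $\lambda\le q-A\varepsilon$ by (17), and so
$$W(\lambda)=\lambda\big(\psi(q)-\psi(\lambda)\big)\ge A\varepsilon\lambda .$$
On $[p_0,1/2]$, the function $W(\lambda)-A\varepsilon\lambda$ is concave, and it is nonnegative at $p_0$. At the other endpoint, we use $\delta\ge p_0/c$ from (1), and $p_0\le1/6$, to get
$$W(1/2)=\frac32-\frac1c+\frac\delta2-p_0\ \ge\ \frac32-\frac1c-\frac16\Big(1-\frac1{2c}\Big)>0.01 .$$
As $A\varepsilon\to0$, the claim follows.

If $\lambda\ge L^{-10}$, then $h(\lambda)=O(\lambda\log L)$, so the last two terms of (19) are $O(kL\varepsilon\lambda)$. For large $A$ we obtain $\Lambda(\boldsymbol\ell)\ge0$. If $\lambda<L^{-10}$, we obtain $\Lambda(\boldsymbol\ell)\ge-2kh(L^{-10})-O(L)\ge-n/L^9$.

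**Case 2: $\lambda>1/2$.** Put $\mathbf m=\mathbf k-\boldsymbol\ell$, $\nu=1-\lambda$ and $v=s(\mathbf m)$. By (18) and (6),
$$E(\boldsymbol\ell)\ge\frac{E(\boldsymbol\ell)}{E(\mathbf k)}=\frac{n^v}{v!}\prod_t(k_t)_{m_t}e^{-m_tf(u_t)}\ge\frac{n^v}{v!}\prod_tm_t!\,e^{-m_tf(u_t)}. \tag{20}$$
If $\nu<L^{-10}$, we use $n^v/v!\ge1$ and $f(u_t)=O(L\log L)$ to get
$$\Lambda(\boldsymbol\ell)\ge-O(\nu kL\log L)-2kh(\nu)\ge-n/L^9.$$

Now suppose that $\nu\ge L^{-10}$, and put $b=\log_2(1/\nu)\ge1$. Let $\xi$ be the average of $x_i$ over the $\nu k$ parts of $\mathbf m$, where $i$ is the deficit of the part. By Jensen's inequality and (17), $2^{\xi-M}\le1.97/\nu$. That is,
$$\xi\le M+b+\log_21.97. \tag{21}$$

We estimate the three factors on the right of (20). All sizes lie in $[a-D,a]$, so $v=\nu n(1+O(\varepsilon))$. By (5) and the identity $M\log(1/\nu)=2b$,
$$\log\frac{n^v}{v!}=v\log\frac{en}v-O(L)=\nu kL\big(M+2b+O(\varepsilon b)\big).$$
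At most $2D+2$ types are used, so
$$\sum_t\log m_t!\ge\log\frac{(\nu k)!}{(2D+2)^{\nu k}}\ge\nu kL\big(1-O(\varepsilon)\big).$$
Finally, by (3) and (21),
$$\sum_tm_tf(u_t)\le\nu kL\big(1+\xi+O(\varepsilon b)\big).$$
Since $kh(\nu)=O(\nu kb)$, these estimates give
$$\frac{\Lambda(\boldsymbol\ell)}{\nu kL}\ge M+2b-\xi-O(\varepsilon b)\ge b-\log_21.97-O(\varepsilon b)>0 .\qquad∎$$

### 6.3. From small probability to high probability

By Lemmas 5 and 8,
$$\mathbb P(\zeta_\beta(G)\le k)\ge\exp\big(-n^{0.95}-n/L^9\big)>\exp(-2n/L^8). \tag{22}$$

Increasing $k$ by one in the definition of $\zeta_\beta$ makes one more clique or one more independent set available, and a single vertex is both. So changing the edges at one vertex changes $\zeta_\beta$ by at most $1$. We may therefore apply McDiarmid's inequality, where the $j$th variable records the edges from vertex $j$ to earlier vertices.

The lower tail bound and (22) force $\mathbb E\zeta_\beta\le k+n/L^4$. The upper tail bound then gives
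$$\mathbb P\big(\zeta_\beta(G)>k+2n/L^4\big)\le\exp(-2n/L^8). \tag{23}$$

The random variable $\zeta_\beta$ depends on $\beta$ only through the sequence $(\lfloor\beta j\rfloor)_{j\le n}$, which takes at most $n^2+1$ values. The integer $k$ takes at most $n$ values. So as $\beta$ varies there are $O(n^3)$ distinct events in (23). By a union bound, whp, for all $\beta$,
$$\zeta_\beta(G)\le K\big(\Phi(\delta)+h(\beta)-C\omega\big)+1+2n/L^4.$$
Together with Section 5, this proves Theorem 2. ∎

## 7. Proofs of Theorems 1 and 3

*Proof of Theorem 1.* We have $\chi=\zeta_0$ and $\zeta=\min_\beta\zeta_\beta$, while $h(0)=0$ and $\max h=\log2$. In the difference, the terms of Theorem 2 involving $u_0$ and $\Phi(\delta)$ cancel. Hence whp
$$\chi(G)-\zeta(G)=\frac{c^2}4\big(\log2+O(\omega)\big)\frac n{L^3}.$$
If an optimal cocolouring has a proportion $\beta$ of cliques, then $\zeta_\beta=\zeta\le\zeta_{1/2}$. Theorem 2 then gives
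$$2(\beta-\tfrac12)^2\le\log2-h(\beta)=O(\omega).\qquad∎$$

*Proof of Theorem 3.* Implied constants may now depend on $\tau$. For a mark $\sigma$, put $\kappa_\sigma=\frac12\pm\tau/(\log_2n)^2$, with the plus sign for cliques. Keep the definitions of $a$, $u_0$ and $\delta$, and put
$$f_\sigma(u)=f(u)+\binom u2\log(2\kappa_\sigma).$$
For $1\le u\le a+3$,
$$f_\sigma(u)-f(u)=\pm4\tau+O\big(\varepsilon+|a-u|/L\big)=O(1). \tag{24}$$
The expectation $E(\boldsymbol\ell)$ is now given by (6) with $f_\sigma$ in place of $f$. The edge probability enters the proof of Theorem 2 in three ways.

1. *The second moment.* In (9), a cell whose row and column have mark $\sigma$ now contributes $\kappa_\sigma^{-\binom r2}$. This changes the weight of each small cell by a bounded factor, so the small cells still contribute $\exp(n^{0.9+o(1)})$. For large cells it replaces $f$ by $f_\sigma$, and the inequality in (12) still holds. So Lemma 5 remains true.

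2. *Single sets and subprofiles.* By (24), the expectation in property (a) changes by a bounded factor. The quantity $\log E(\boldsymbol\ell)$ changes by $O(|\boldsymbol\ell|)$, and the logarithm of the ratio in (20) changes by $O(|\mathbf m|)$. The error terms for subprofiles in Section 5 and Lemma 8 absorb these changes.

3. *Complete profiles.* In Lemma 4, the deficits are at least $-2$ and have bounded mean, so $\sum_i|i|p_i=O(1)$. By (24), the right side of (8) gains the term $4\tau(2\beta-1)+O(\varepsilon)$, both in the inequality and in the equality case.

Thus Theorem 2 holds with $h(\beta)$ replaced by $h(\beta)+4\tau(2\beta-1)$. Consequently, whp
$$\chi(G)-\zeta(G)=\frac{c^2}4\Big(\max_{0\le\beta\le1}\big(h(\beta)+8\tau\beta\big)+O(\omega)\Big)\frac n{L^3}.$$
The maximum equals $\log(1+e^{8\tau})$, which proves the theorem. ∎

## References

[1] P. Erdős and J. Gimbel, Some problems and results in cochromatic theory, *Ann. Discrete Math.* 55 (1993), 261–264.

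[2] A. Frieze, On the independence number of random graphs, *Discrete Math.* 81 (1990), 171–175.

[3] A. Heckel, The chromatic number of dense random graphs, *Random Structures Algorithms* 53 (2018), 140–182.

[4] A. Heckel, On a question of Erdős and Gimbel on the cochromatic number, *Electron. J. Combin.* 31(4) (2024), P4.72.

[5] A. Heckel, The difference between the chromatic and the cochromatic number of a random graph, arXiv:2409.17614.

[6] A. Heckel and K. Panagiotou, Colouring random graphs: Tame colourings, arXiv:2306.07253.

[7] A. Heckel and O. Riordan, How does the chromatic number of a random graph vary?, *J. London Math. Soc.* 108 (2023), 1769–1815.

[8] C. McDiarmid, On the method of bounded differences, in *Surveys in Combinatorics, 1989*, Cambridge University Press, 1989, 148–188.

[9] S. Petkov, A full-sequence quantitative gap between the chromatic and cochromatic numbers of a random graph, arXiv:2608.30604.

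[10] R. Steiner, On the difference between the chromatic and cochromatic number, arXiv:2408.02400.
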